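\documentclass[11pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\size}{\mathsf{size}}
\newcommand{\mon}{\mathsf{mon}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\Ppoly}{\textsf{P/poly}}
\newcommand{\ppm}{\textsc{PPM}}
\newcommand{\cppm}{\mbox{$\cC$-\textsc{Pattern PPM}}}
\newcommand{\WIRE}{\textnormal{\textsc{wire}}}
\newcommand{\ORv}{\textnormal{\textsc{or}}}
\newcommand{\ANDv}{\textnormal{\textsc{and}}}
\newcommand{\demo}{\hfill$\dashv$}

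\begin{document}

\title{The NP-Hard Cases of Permutation Pattern Matching Are Determined by Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A permutation pattern of treewidth $w$ can be found in a text of length $n$ in time $n^{\bigO(w)}$.
We prove a converse that holds for every permutation class.
Each permutation $\pi$ of treewidth $w$ has a pattern whose detection, in texts no longer than $\pi$, encodes satisfiability of formulas of size $w^{\Omega(1)}$.
Consequently, \textsc{Permutation Pattern Matching} is \NP-hard, under non-uniform reductions, on every class of patterns whose treewidth grows polynomially.
If satisfiability needs circuits of size $2^{m^{\varepsilon}}$ for some $\varepsilon>0$, then these are the only \NP-hard classes, and quasi-polynomial time is possible exactly when the treewidth is polylogarithmic.
For monotone circuits we obtain corresponding bounds without any assumption.
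The proof uses alternating runs to fix the position of the pattern in the text.
\end{abstract}

\section{Introduction}

A permutation $T$ contains a permutation $P$ as a pattern if some subsequence of $T$ is ordered in the same way as $P$.
For instance, $3672154$ contains $231$, as the subsequence $362$ shows, and it avoids $1234$.
Deciding containment is the \textsc{Permutation Pattern Matching} (\ppm) problem, which Bose, Buss and Lubiw~\cite{BBL} proved \NP-complete.
They also found that it is easy for separable patterns.
Much of the later work has tried to locate the border between easy and hard patterns.
The usual setting is a \emph{permutation class} $\cC$, that is, a set of permutations closed under taking patterns.

\begin{center}
\fbox{\parbox{0.9\textwidth}{
\cppm\smallskip\\
\begin{tabular}{rp{0.7\textwidth}}
\textit{Instance:} & A pattern $P\in\cC$ and an arbitrary permutation $T$ (the text).\\
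\textit{Question:} & Does $T$ contain $P$?
\end{tabular}}}
\end{center}

One general reason for tractability is known.
Ahal and Rabinovich~\cite{AR} solve \ppm\ in time $|T|^{\bigO(\tw(P))}$, where $\tw(P)$ is the treewidth of a graph associated with $P$.
Bruner and Lackner~\cite{BL} explain in this way why patterns with few alternating runs are easy.
Hardness, in contrast, has been established only for classes that contain particular, highly regular subclasses.
Berendsohn, Kozma and Marx~\cite{BKM} ask what makes one pattern easier to find than another.
Jel\'inek, Opler and Pek\'arek~\cite{JOP20} ask more specifically whether unbounded treewidth always makes \cppm\ \NP-complete.

In this paper we derive hardness from large treewidth alone.
Let $\tw_\cC(n)$ be the largest treewidth of a member of $\cC$ of length at most $n$.

\paragraph*{Contributions.}
\begin{itemize}
\item Our main result (Theorem~\ref{thm:main}) encodes any 3-CNF formula of size $\tw(\pi)^{\delta}$ as a \ppm\ instance whose pattern is contained in $\pi$ and whose text is no longer than $\pi$.
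Here $\pi$ is arbitrary and $\delta>0$ is an absolute constant.
\item It follows that \cppm\ is \NP-hard under non-uniform reductions whenever $\tw_\cC(n)\ge n^{\Omega(1)}$ (Corollary~\ref{cor:np}).
\item Assume that satisfiability needs circuits of size $2^{m^\varepsilon}$ for some $\varepsilon>0$.
Then \cppm\ is \NP-hard \emph{if and only if} $\tw_\cC(n)\ge n^{\Omega(1)}$, and it has a quasi-polynomial algorithm \emph{if and only if} $\tw_\cC(n)\le(\log n)^{\bigO(1)}$ (Theorem~\ref{thm:class}).
\item Without any assumption, the hardest pattern in $\cC$ has monotone circuit complexity between $2^{\tw_\cC(n)^{\Omega(1)}}$ and $n^{\bigO(\tw_\cC(n))}$ (Theorem~\ref{thm:mon}).
\end{itemize}
These results characterize the \NP-hard and the quasi-polynomial classes.
They do not characterize the polynomial ones: for classes of unbounded but polylogarithmic treewidth we do not decide in general whether a polynomial algorithm exists.

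\paragraph*{Related work.}
The closest results are the following.
Jel\'inek and Kyn\v{c}l~\cite{JK} determined the complexity of \cppm\ for classes defined by one forbidden pattern.
Jel\'inek, Opler and Pek\'arek~\cite{JOP20} did so for monotone grid classes and some more general grid classes.
They note that their reduction applies whenever $\cC$ contains efficiently constructible monotone grid classes shaped like arbitrarily long paths.
The presence of such subclasses, called the long path property, forces $\tw_\cC(n)=\Omega(\sqrt n)$, and it also gives lower bounds for counting~\cite{JOP21}.
These reductions are uniform and quantitatively much sharper than ours.
Ours needs no grid subclass and applies to every polynomial rate of growth.

For unrestricted patterns, the $\bigO^*(1.79^n)$ algorithm of~\cite{BL} was improved in~\cite{BKM,GR}; see~\cite{Kozma} for recent developments.
Guillemot and Marx~\cite{GM} showed that \ppm\ is fixed-parameter tractable in the length of the pattern.
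For this reason, the \textsf{W[1]}-hardness arguments by which Grohe~\cite{Grohe} classified homomorphism problems do not carry over to it.
A polylogarithmic treewidth threshold like ours occurs in the work of Kreutzer and Tazari~\cite{KT} on monadic second-order logic.

We use several known ideas.
Passing information through alternative copies of pattern points in the rows and columns of a gridding goes back to~\cite{JK,JOP20}.
A long monotone run serves as an anchor in the hardness proof of~\cite{BL}, and our guards are a local version of this device.
The orientation problem that we encode is the constraint logic of Hearn and Demaine~\cite{HD}.
The main graph-theoretic tool is Korhonen's grid induced minor theorem~\cite{Korhonen}.

\paragraph*{Organization of the paper.}
Section~\ref{sec:prel} collects definitions and the results that we cite.
Section~\ref{sec:red} is devoted to the main theorem.
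Section~\ref{sec:strips} finds a usable structure in an arbitrary permutation, Section~\ref{sec:desc} describes the reduction, Section~\ref{sec:corr} contains the proofs, and Section~\ref{sec:size} bounds the sizes.
The consequences for classes are derived in Section~\ref{sec:classes}.
Section~\ref{sec:future} lists open problems.

\section{Preliminaries}\label{sec:prel}

\subsection{Permutations}

We view a permutation as a finite set of points in the plane with distinct first coordinates (\emph{positions}) and distinct second coordinates (\emph{values}).
Only the two resulting orders matter.
A \emph{matching} of $P$ into $T$ is a map from the points of $P$ to the points of $T$ that preserves both orders.
If one exists, $P$ is a \emph{pattern} of $T$.

Read from left to right, a permutation splits into \emph{alternating runs}, or simply \emph{runs}.
To obtain them, cut after every peak and every valley other than the first point.
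Runs are monotone, and they end alternately in peaks and valleys.

The \emph{incidence graph} $G_\pi$ has the points of $\pi$ as vertices.
Two points are adjacent if they are consecutive in position or in value.
We write $\tw(\pi)$ for the treewidth of $G_\pi$.

\begin{example}
The runs of $3672154$ are $367\,|\,21\,|\,5\,|\,4$.
In the incidence graph, the neighbours of $2$ are $7$, $1$ and $3$.\demo
\end{example}

\subsection{Treewidth}

A \emph{balanced separator} for a vertex set $Z$ is a set $S$ of vertices such that every component of $G-S$ contains at most $|Z|/2$ vertices of $Z$.

\begin{fact}[see~\cite{Reed}]\label{fact:sep}
\textnormal{(a)} In a graph of treewidth less than $t$, every vertex set has a balanced separator of size at most $t$.
If every vertex set has a balanced separator of size at most $s$, the treewidth is $\bigO(s)$.

\textnormal{(b)} Suppose that a family of connected, pairwise intersecting vertex sets cannot be hit by fewer than $r$ vertices.
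Then the treewidth is at least $r-1$.
\end{fact}

A graph $L$ is an \emph{induced minor} of $G$ if $G$ has disjoint connected vertex sets $C_a$, $a\in V(L)$, such that $C_a$ and $C_b$ are joined by an edge exactly when $ab\in E(L)$.

\begin{fact}\label{fact:grid}
There is an $\eta>0$ such that the following holds for every graph $G$ of sufficiently large treewidth $t$ and every planar graph $L$ with at most $t^\eta$ vertices.

\textnormal{(a)} If $L$ has maximum degree at most $3$, then $G$ contains a subdivision of $L$.

\textnormal{(b)} If $G$ has maximum degree at most $48$, then $L$ is an induced minor of $G$.
\end{fact}

Indeed, a planar graph with $h$ vertices is a minor of a square grid of side $\bigO(h)$~\cite{RST}, and hence an induced minor of the grid of twice that side.
For (a), treewidth $k^{\bigO(1)}$ forces a $k\times k$ grid minor~\cite{CC}, and a minor of maximum degree $3$ is present as a subdivision.
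For (b), treewidth $\bigO(k^{10}+2^{d^5})$ forces a $k\times k$ grid as an induced minor in graphs of maximum degree $d$~\cite{Korhonen}.
Taking $L$ in (a) to be a wall shows that $G$ has a subgraph of maximum degree $3$ and treewidth $t^{\Omega(1)}$.

\subsection{Complexity theory}

The \emph{size} of a 3-CNF formula is its number of variables plus its number of clauses.
A formula is \emph{planar} if its variable--clause incidence graph is planar.

\begin{fact}[Lichtenstein~\cite{Lich}]\label{fact:planar}
For every 3-CNF formula $\Phi$ of size $m$ there is a planar 3-CNF formula of size $\bigO(m^2)$ whose satisfying assignments, restricted to the variables of $\Phi$, are exactly those of $\Phi$.
\end{fact}

We treat membership of the pattern in $\cC$ as a promise and make no computability assumption on $\cC$.
Accordingly, \NP-hardness refers to many-one reductions computed by circuits of polynomial size.
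A problem that is hard in this sense has no polynomial algorithm unless $\NP\subseteq\Ppoly$.
The following assumption is used only in Theorem~\ref{thm:class}.

\begin{hypothesis}\label{hyp}
There is an $\varepsilon>0$ such that, for all large $m$, every circuit deciding satisfiability of 3-CNF formulas with $m$ clauses has size at least $2^{m^\varepsilon}$.
\end{hypothesis}

The recently announced subexponential algorithms for satisfiability (see~\cite{Kozma}) save a polylogarithmic factor in the exponent, so they are consistent with Hypothesis~\ref{hyp}.

\section{The reduction}\label{sec:red}

The construction has two parts.
First we find in $\pi$ a system of columns and rows whose intersection graph has large treewidth, and in which any two columns are separated by a short sequence called a \emph{guard}.
Then we draw a formula in this graph.
The edges of the drawing are points of $\pi$, and together with the guards they form the pattern.
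The text offers two or three copies of each edge.
The guards force every edge to stay in its column, and the choice of copies encodes a truth assignment.

\begin{theorem}\label{thm:main}
There are constants $\delta>0$ and $w_0$ with the following property.
Let $\pi$ be a permutation of treewidth $w\ge w_0$, and let $\Phi$ be a 3-CNF formula of size at most $w^\delta$.
Then there are a pattern $P$ of $\pi$, a permutation $T$ with $|T|\le|\pi|$, and distinct points $t_\lambda\in T$, one for each literal $\lambda$, such that for every set $\Lambda$ of literals the following are equivalent:
\begin{enumerate}
\item $P$ can be matched into $T\setminus\{t_\lambda:\lambda\in\Lambda\}$.
\item $\Phi$ has a satisfying assignment in which all literals of $\Lambda$ are false.
\end{enumerate}
\end{theorem}

The points $t_\lambda$ allow one pattern to serve for all inputs of a given size.
In Section~\ref{sec:classes} this gives:

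\begin{corollary}\label{cor:np}
If there is an $\alpha>0$ such that $\tw_\cC(n)\ge n^\alpha$ for all large $n$, then \cppm\ is \NP-hard.
\end{corollary}

Throughout this section $\pi$ is fixed, $w=\tw(\pi)$ is large, and all hidden constants are absolute.
The lemmas stated in the next two subsections are proved in Section~\ref{sec:corr}.

\subsection{Guards and strips}\label{sec:strips}

\begin{definition}
A \emph{hook} is a sequence of ten points $u_1,\dots,u_9,v$, listed from left to right, such that $u_1,\dots,u_9$ is monotone and $u_8,u_9,v$ is not.
A \emph{guard} is a hook followed by the left--right mirror image of a (possibly different) hook.
\end{definition}

\begin{lemma}\label{lem:guard}
Any $300$ consecutive runs of a permutation contain a guard as a subsequence.
\end{lemma}

We shall cut $\pi$ into \emph{slabs}, by which we mean sets of points with consecutive positions.
The \emph{slab graph} arises from the incidence graph by contracting every slab to a vertex.
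This contraction may destroy the treewidth, so we first use a gentler operation.
Let $G^*_\pi$ be the graph whose vertices are the points and the slabs.
Its edges join points that are consecutive in value, consecutive slabs, and each point to its own slab.

\begin{lemma}\label{lem:runs}
If every slab is a union of at most $R$ runs, then
$\tw(\pi)=\bigO\big(R\cdot(\tw(G^*_\pi)+1)^2\big)$.
\end{lemma}

With a single slab, $G^*_\pi$ has treewidth at most $2$.
So Lemma~\ref{lem:runs} extends, up to a constant factor, the bound of~\cite{BL} on the width of a permutation in terms of its runs.
It allows us to pass to slabs of constant size.

\begin{lemma}\label{lem:rho}
There is a pattern $\rho$ of $\pi$, cut into at most $|\pi|/300$ slabs, such that each slab has at most $23$ points and contains a guard, and the slab graph has treewidth $w^{\Omega(1)}$.
\end{lemma}

Fix such a $\rho$, and let $G$ be its slab graph.
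Its maximum degree is at most $2\cdot23+2=48$.

\begin{definition}
Let $U$ be a set of slabs of $\rho$.
The slabs in $U$ and their points are \emph{inside}, and all others are \emph{outside}.
A \emph{column} is a maximal set of inside points with consecutive positions in $\rho$.
A \emph{row} is a maximal set of inside points with consecutive values in $\rho$.
Columns and rows are called \emph{strips}.
The \emph{strip graph} $B_U$ is the bipartite graph in which a column and a row are adjacent if they share a point.
We identify each edge with one such point.
\end{definition}

Between any two columns lies an outside slab, and hence a guard.
No point of this guard lies in the range of values of a row.
This is why the guards will not interfere with anything that we build in $B_U$.

\begin{lemma}\label{lem:strips}
There is a set $U$ of slabs such that $B_U$ has treewidth $w^{\Omega(1)}$.
\end{lemma}

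\subsection{Description of the reduction}\label{sec:desc}

By Fact~\ref{fact:planar} we may assume that $\Phi$ is planar.
Repeating a literal if necessary, we let every clause have two or three literals.

\begin{definition}
A \emph{constraint graph} has \WIRE\ vertices of degree $2$, and \ORv\ and \ANDv\ vertices of degree $3$.
One edge at each \ANDv\ vertex is its \emph{source}.
An orientation is \emph{valid} if
\begin{itemize}
\item every \WIRE\ and every \ORv\ vertex has an incoming edge, and
\item at every \ANDv\ vertex the source is incoming or both other edges are incoming.
\end{itemize}
A valid orientation is \emph{clean} if, whenever the source of an \ANDv\ vertex is incoming, its other two edges are outgoing.
\end{definition}

We turn a plane drawing of $\Phi$ into a planar constraint graph $D$.
A clause becomes a \WIRE\ or an \ORv\ vertex, according to its number of literals.
A variable becomes a cycle, on which we call one direction \emph{forward}.
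For each occurrence of the variable, the cycle has an \ANDv\ vertex, which is joined to the clause by an edge called a \emph{leg}.
For a positive occurrence the source is the cycle edge that enters this vertex in the forward direction.
For a negative occurrence it is the other cycle edge.
We add \WIRE\ vertices to give each cycle length at least $3$.
Whenever we subdivide $D$, the new vertices are \WIRE\ vertices.

\begin{lemma}\label{lem:orient}
In every valid orientation of a subdivision of $D$, each variable cycle is directed.
Setting the forward variables to true and the others to false satisfies $\Phi$.
Every satisfying assignment arises in this way from a clean orientation.
\end{lemma}

We now draw $D$ in $B_U$, where $U$ is given by Lemma~\ref{lem:strips}.
The edges at a column are points, which we order by position.
The edges at a row are ordered by value.

\begin{lemma}\label{lem:place}
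If $\delta$ is small enough, then $B_U$ contains a subdivision $H$ of $D$ such that
\begin{enumerate}
\item $H$ has no cycle of length $4$ and no two adjacent vertices of degree $3$, and
\item at each \ANDv\ vertex, the source is the first or the last of the three edges.
\end{enumerate}
\end{lemma}

From now on, strips are vertices of $H$, and the points of a strip are its edges in $H$.

\paragraph{The pattern.}
Let $X_1,\dots,X_c$ be the columns of $H$ from left to right.
For $i<c$, take a guard $Q_i$ from an outside slab between $X_i$ and $X_{i+1}$.
The pattern consists of the edges of $H$ and these guards:
\[
P=X_1\,Q_1\,X_2\,Q_2\cdots Q_{c-1}\,X_c .
\]
It is a pattern of $\rho$, and so of $\pi$.
The points of each row have consecutive values in $P$.

\paragraph{The text.}
We replace every column by a narrow vertical band and every row by a narrow horizontal band.
Each band is divided into \emph{slots}, and each slot is labelled with a point of the strip and a sign.
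If the points of the strip are $a<b$ or $a<q<b$, the slots are as follows, in increasing order.
\begin{center}
\begin{tabular}{l|ccccccc}
& 1&2&3&4&5&6&7\\\hline
\rule{0pt}{2.6ex}\WIRE & $a^+$&$b^-$&$a^-$&$b^+$\\
\ORv & $a^+$&$q^-$&$a^-$&$q^+$&$b^-$&$q^-$&$b^+$\\
\ANDv\ with source $a$ & $a^+$&$q^-$&$b^-$&$a^-$&$q^+$&$b^+$
\end{tabular}
\end{center}
For an \ANDv\ vertex with source $b$, we use the mirror image of the last line.
The sign $+$ stands for ``incoming'' and the sign $-$ for ``outgoing''.

For every edge $p$ of $H$, and every column slot and row slot that are labelled with $p$ and have opposite signs, we put a \emph{copy} of $p$ at the intersection of the two slots.
Copies that share a slot are ordered arbitrarily.
The text consists of all copies and the unchanged guards.
Writing $\hat X_i$ for the set of copies in the band of $X_i$, we have
\[
T=\hat X_1\,Q_1\,\hat X_2\,Q_2\cdots Q_{c-1}\,\hat X_c .
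\]
A slot holds exactly one copy, unless its sign is $+$ and its point is the middle edge of an \ORv\ vertex at the other end.
In that case it holds two.
Since vertices of degree $3$ are not adjacent, every band holds at most seven copies.

Finally, choose one column on the cycle of each variable $x$.
Let $p$ be the cycle edge that enters this column in the forward direction, and let $p'$ be the other cycle edge at this column.
The cycle has no \ORv\ vertex, so each of $p$ and $p'$ has exactly one copy with column sign $+$.
These copies are $t_x$ and $t_{\neg x}$, respectively.

\begin{example}
To see the slots at work, ignore the guards and take a cycle of four \WIRE\ vertices with edges $1324$.
Its columns are $13$ and $24$, and its rows are $\{1,2\}$ and $\{3,4\}$.
The copies form the permutation $3517\,2846$.
The two directions of the cycle correspond to the occurrences $3546$ and $1728$.\demo
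\end{example}

Three lemmas relate matchings to orientations.

\begin{lemma}\label{lem:complete}
For every clean orientation of $H$ there is a matching of $P$ into $T$ that maps each edge to one of its own copies.
This copy has column sign $+$ exactly if the edge is directed towards its column.
\end{lemma}

\begin{lemma}\label{lem:pin}
Every matching of $P$ into $T$ maps $X_i$ into $\hat X_i$, for all $i$.
\end{lemma}

A matching may still send an edge to a copy of another edge in the same column.
The slots are arranged so that this does no harm.

\begin{lemma}\label{lem:sound}
Let $M$ be a matching of $P$ into $T$.
Direct an edge of $H$ towards its column if $M$ maps it to one of its own copies with column sign $+$, and towards its row otherwise.
This orientation is valid.
\end{lemma}

\subsection{Correctness}\label{sec:corr}

We begin with the lemmas of Section~\ref{sec:strips}.

\begin{proof}[Proof of Lemma~\ref{lem:guard}]
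Of the $300$ runs, $150$ end in a peak.
By the Erd\H{o}s--Szekeres theorem, nine of the first $65$ peaks form a monotone sequence.
If it is increasing, append the right neighbour of its last point.
If it is decreasing, take its first eight points, the valley that follows the eighth, and the right neighbour of this valley.
In both cases we obtain a hook to the left of the $66$th peak.
Symmetrically, the last $65$ peaks give a mirrored hook to the right of the $85$th peak.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:runs}]
Let $t=\tw(G^*_\pi)+1$, and let $Z$ be a set of points.
Take a balanced separator $S$ for $Z$ in $G^*_\pi$ with $|S|\le t$.
The points in $S$ cut the remaining points into at most $t+1$ intervals of values.
Each interval is connected in $G^*_\pi-S$.

Consider a run in a slab that belongs to $S$.
As the run is monotone, it meets each interval in a set of consecutive positions, which we call a \emph{piece}.
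Let $S'$ consist of the points in $S$ and the first and last point of every piece.
Then $|S'|\le t+2tR(t+1)$.

We claim that the ends of every edge $pq$ of $G_\pi-S'$ lie in the same component of $G^*_\pi-S$.
This is clear if $p$ and $q$ are consecutive in value, so let them be consecutive in position.
If one of them lies in a slab of $S$, it is an inner point of a piece, and the other lies in the same piece.
Otherwise their slabs are equal or consecutive, and neither belongs to $S$.
This proves the claim.
Hence $S'$ is a balanced separator for $Z$ in $G_\pi$, and Fact~\ref{fact:sep}(a) applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
By Lemma~\ref{lem:runs} with a single slab, $\pi$ has at least $300$ runs.
Cut it into slabs that consist of between $300$ and $599$ runs each.
There are at most $|\pi|/300$ slabs.
By Lemma~\ref{lem:runs}, $G^*_\pi$ has treewidth $\Omega(\sqrt w)$.
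So it has a subgraph $W$ of maximum degree $3$ and treewidth $w^{\Omega(1)}$.

In each slab, keep a guard (Lemma~\ref{lem:guard}) and the at most three points that are adjacent to the slab in $W$.
The kept points form $\rho$.
Delete from $G^*_\pi$ the edges between the discarded points and their slabs.
The resulting graph contains $W$.
It is a subdivision of $G^*_\rho$, apart from two possible pendant paths at the lowest and highest values.
Thus $\tw(G^*_\rho)\ge\tw(W)$.

The slab graph $G$ of $\rho$ arises from $G^*_\rho$ by contracting disjoint sets of at most $24$ vertices.
Undoing this in a tree decomposition gives $\tw(G^*_\rho)+1\le24(\tw(G)+1)$.
\end{proof}

A large induced grid minor in $G$ is not enough for Lemma~\ref{lem:strips}, because a single strip could run through much of it.
We therefore provide many alternative routes for every grid edge and select one that no strip follows.

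\begin{proof}[Proof of Lemma~\ref{lem:strips}]
Start with the $r\times r$ grid.
Replace each edge $e=ab$ by a path $a\,c_e\,d_e$ and $93$ further vertices, each adjacent to $d_e$ and $b$.
The resulting graph $L$ is planar and has $\bigO(r^2)$ vertices.
By Fact~\ref{fact:grid}(b), it is an induced minor of $G$ for some $r=w^{\Omega(1)}$.
Let $C_z$ be the set of slabs that represents $z\in V(L)$.
The sets that represent the $93$ further vertices are the \emph{teeth} of $e$.

\smallskip\noindent\emph{Choice of $U$.}
Replace $C_{c_e}$ by a shortest path in it from a slab with a neighbour in $C_a$ to a slab with a neighbour in $C_{d_e}$.
The first slab $u_e$ of this path is the only one with a neighbour in $C_a$.
From each point of $u_e$, walk through $\rho$ in each of four ways: by increasing or decreasing position, and by increasing or decreasing value.
Mark the first tooth of $e$, if any, in which the walk meets a point.
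At most $4\cdot23=92$ teeth are marked, so we can choose an unmarked one.

The \emph{corridor} of $e$ is the union of $C_{c_e}$, $C_{d_e}$ and the chosen tooth.
Let $U$ be the union of all corridors and of the sets $C_a$ for the grid vertices $a$.

\smallskip\noindent\emph{Strips are local.}
No strip meets both $u_e$ and the chosen tooth of $e$.
Otherwise we could walk within the strip from the former to the latter.
This walk meets only inside points, and the other teeth of $e$ are outside, so the chosen tooth would be marked.

The slabs met by a strip form a connected subgraph of $G[U]$.
Since the minor is induced, the only edges of $G[U]$ that leave the corridor of $e=ab$ go from $u_e$ to $C_a$ or from the chosen tooth to $C_b$.
Also, no edge joins the sets of two grid vertices.
So no strip passes through a corridor from one end to the other.
It follows that each strip has a \emph{home}: a grid vertex $a$ such that the strip lies in the union of $C_a$ and the corridors of the edges at $a$.

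\smallskip\noindent\emph{Treewidth.}
For $1\le i,j\le r$, consider the $i$-th horizontal and the $j$-th vertical line of the grid.
Let $K_{ij}\subseteq U$ be the union of the sets $C_a$ and the corridors along these two lines.
It is connected in $G$.
Let $\mathcal K_{ij}$ be the set of strips that meet a slab of $K_{ij}$.

Each inside slab lies in one column, and this column is adjacent to every row that meets the slab.
Two inside slabs that are adjacent in $G$ lie in the same column or meet a common row.
Hence $\mathcal K_{ij}$ is connected in $B_U$.
These sets also intersect pairwise.

A strip belongs to $\mathcal K_{ij}$ only if its home is on one of the two lines.
The homes of fewer than $r$ strips miss some horizontal and some vertical line.
So fewer than $r$ strips cannot hit all sets $\mathcal K_{ij}$, and Fact~\ref{fact:sep}(b) gives $\tw(B_U)\ge r-1$.
\end{proof}

We turn to the lemmas of Section~\ref{sec:desc}.

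\begin{proof}[Proof of Lemma~\ref{lem:orient}]
In a valid orientation, every vertex of a variable cycle has an incoming cycle edge.
The cycle has as many edges as vertices, so it is directed.
Each clause has an incoming edge.
The \WIRE\ vertices on the corresponding leg force the whole leg to point towards the clause.
So the leg is outgoing at its \ANDv\ vertex, and the source there is incoming.
This means that the literal is true.

Conversely, take a satisfying assignment and direct the cycles accordingly.
Direct the legs of true literals towards their clauses and all other legs towards their cycles.
This orientation is clean.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:place}]
Around each \ANDv\ vertex $z$ of $D$, draw a hexagon $h_1\cdots h_6$.
Join $z$ to $h_1,h_3,h_5$.
Attach the three former edges of $z$ to $h_2,h_4,h_6$, in their cyclic order and with the source at $h_2$.
Then subdivide every edge twice.
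The resulting graph is planar and has maximum degree $3$.
It has $\bigO(w^{2\delta})$ vertices, including the cost of Fact~\ref{fact:planar}.
For small $\delta$, Lemma~\ref{lem:strips} and Fact~\ref{fact:grid}(a) give a subdivision of it in $B_U$.

In each hexagon, keep either the sides $h_1h_2,h_3h_4,h_5h_6$ or the sides $h_3h_2,h_5h_4,h_1h_6$.
Every such choice leaves a subdivision of $D$ with the first property.
The source at $z$ is the edge towards $h_1$ in the first case, and the edge towards $h_3$ in the second.
At most one of these is the middle edge of $z$, so one choice gives the second property.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
In each strip we select one slot per point, in the order of the points, with sign $+$ for incoming and $-$ for outgoing edges.
\begin{itemize}
\item At a \WIRE\ vertex, use slots $1,2$ or $3,4$ or $1,4$.
\item At an \ORv\ vertex, the slots of $a$ and $b$ are determined by their signs.
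For $q$, use slot $4$ if $q$ is incoming.
Otherwise use slot $2$ if $a$ is incoming, and slot $6$ if only $b$ is incoming.
\item At an \ANDv\ vertex with source $a$, use slots $1,2,3$ if the source is incoming and $4,5,6$ otherwise.
Source $b$ is symmetric.
\end{itemize}
Each edge receives opposite signs at its two ends, so its two slots determine a copy.
Map the edge to this copy and each guard point to itself.
Both orders are preserved within each strip by the choice of slots, and otherwise by the placement of the bands.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pin}]
We show by induction that no point of $X_i$ is mapped to the left of $\hat X_i$.
This is trivial for $i=1$.
Assume it for $i$, and let $u_1,\dots,u_9,v$ be the hook with which $Q_i$ begins.
No point of this hook is mapped to the left of $\hat X_i$, and at most seven are mapped into $\hat X_i$.
So $u_8,u_9,v$ are mapped to the right of $\hat X_i$.
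These three points are not monotone, so their images cannot all be among $u_1,\dots,u_9$.
Hence $v$ is mapped to itself or further right.
The same then holds for every later point of $Q_i$, and so $X_{i+1}$ is mapped to the right of $Q_i$.

The mirrored hooks show in the same way that no point of $X_i$ is mapped to the right of $\hat X_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
\emph{Rows.}
An edge that is outgoing at a row is mapped to one of its own copies with row sign $-$.
At a \WIRE\ vertex, $b^-$ precedes $a^-$.
At an \ORv\ vertex, no slot $q^-$ lies between $a^-$ and $b^-$.
At an \ANDv\ vertex with source $a$, both $q^-$ and $b^-$ precede $a^-$, and source $b$ is symmetric.
So if the condition at a row failed, $M$ would not preserve the order of values.

\smallskip\noindent\emph{Columns.}
By Lemma~\ref{lem:pin}, each edge $p$ is mapped to a copy of an edge $f(p)$ in the same column.
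Fix a column $X$.
Its points lie in different rows, and the bands of different rows are disjoint.
Therefore $f$ is weakly increasing on $X$ with respect to values.
In particular,
\begin{equation}\label{eq:cycle}
f\text{ has no cycle of length greater than one on }X.
\end{equation}

Let $X$ be a \WIRE\ vertex.
If neither edge is incoming, then $a$ is not mapped to slot $1$ and $b$ is not mapped to slot $4$.
Slots $2$ and $3$ hold one copy each, so $a$ is mapped to slot $2$ and $b$ to slot $3$.
Then $f$ swaps $a$ and $b$, contradicting~\eqref{eq:cycle}.

Let $X$ be an \ORv\ vertex.
Each slot holds one copy, so $q$ is mapped to one of the slots $2,\dots,6$.
If this is slot $4$, then $q$ is incoming.
If it is slot $2$ or $3$, then $a$ is mapped to slot $1$, because the only alternative would swap $a$ and $q$.
So $a$ is incoming.
Symmetrically, $b$ is incoming if $q$ is mapped to slot $5$ or $6$.

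Let $X$ be an \ANDv\ vertex, by symmetry with source $a$.
Again each slot holds one copy.
The condition at $X$ holds if $a$ is mapped to slot $1$, or if $q$ and $b$ are mapped to slots $5$ and $6$.
The remaining possibilities for the slots of $a,q,b$ are
\[
234,\quad235,\quad245,\quad246,\quad345,\quad236,\quad346 .
\]
The first five contradict~\eqref{eq:cycle}.
In the last two cases we can write $\{a,q\}=\{r,s\}$ in such a way that $r$ is mapped to the column slot $s^-$ and $f(s)=f(b)=b$.
By symmetry, assume that $r$ is below $s$.
Then $s=f(r)$ is below $f(s)=b$.

The row of $s$ is a \WIRE\ vertex.
Let $s'$ be its other point, let $X'\ne X$ be the column of $s'$, and let $Y$ be the row of $b$.
We claim that $X'$ has a point in $Y$.
Then $X$, the row of $s$, $X'$ and $Y$ form a cycle of length $4$ in $H$, which is the desired contradiction.

Suppose first that some point $p$ of $X'$ lies between $s$ and $b$ in value.
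Then $M(p)$ lies between two copies of $b$ in value, so $f(p)$ belongs to both $X'$ and $Y$.

Suppose now that there is no such point.
Then $s'$ is below $s$, and so it lies between $r$ and $s$ in value.
The point $M(r)$ is the only copy in the row slot $s^+$, which is the top slot of that row.
Thus $M(s')$ is above the band of this row and below $M(b)$.
Hence $f(s')$ is a point of $X'$ whose row is above the row of $s$ and not above $Y$.
As $f(s')$ does not lie between $s$ and $b$, it belongs to $Y$.
\end{proof}

\subsection{Size}\label{sec:size}

It remains to bound the length of the text and to combine the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\delta$ as in Lemma~\ref{lem:place}, and choose $w_0$ large enough for the preceding lemmas.
The graph $H$ has $c\ge2$ columns, and the $c-1$ guards come from different slabs.
Hence
\[
|T|\le7c+20(c-1)\le34(c-1)\le\tfrac{34}{300}\,|\pi| .
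\]

Suppose that a satisfying assignment makes all literals of $\Lambda$ false.
Lemmas~\ref{lem:orient} and~\ref{lem:complete} give a matching that uses $t_\lambda$ only if $\lambda$ is true.
This matching avoids the deleted points.

Conversely, let $M$ be a matching of $P$ into $T$ that avoids $t_\lambda$ for all $\lambda\in\Lambda$.
Lemmas~\ref{lem:sound} and~\ref{lem:orient} give a satisfying assignment.
If $\lambda$ is true in it, then the edge used to define $t_\lambda$ is directed towards its column, and so $M$ maps this edge to $t_\lambda$.
Therefore all literals of $\Lambda$ are false.
\end{proof}

\section{The function $\tw_\cC$}\label{sec:classes}

We now apply Theorem~\ref{thm:main} to classes.
The first step is to fix one pattern for all formulas with a given number of clauses.

\begin{lemma}\label{lem:sat}
There is a $\beta>0$ with the following property.
If $\tw_\cC(n)$ is sufficiently large and $m\le\tw_\cC(n)^\beta$, then a circuit of size $n^{\bigO(1)}$ reduces satisfiability of 3-CNF formulas with $m$ clauses to instances of \cppm\ with texts of length at most $n$.
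\end{lemma}

\begin{proof}
By the Cook--Levin construction, there is a 3-CNF formula $\Phi_m(x,y)$ of size $m^{\bigO(1)}$ such that $\Phi_m(x,\cdot)$ is satisfiable exactly if $x$ encodes a satisfiable formula with $m$ clauses.
For small $\beta$, Theorem~\ref{thm:main} applies to $\Phi_m$ and a permutation $\pi\in\cC$ that attains $\tw_\cC(n)$.
The pattern $P$ belongs to $\cC$.
We build $P$, $T$ and the points $t_\lambda$ into the circuit.
On input $x$, it deletes $t_\lambda$ for every literal $\lambda$ of an $x$-variable that is false under $x$, and renumbers the remaining points.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:np}]
Apply Lemma~\ref{lem:sat} with $n=\lceil m^{1/(\alpha\beta)}\rceil$ for all large $m$.
\end{proof}

Let $\size_\cC(n)$ be the least size of a circuit that answers all instances of \cppm\ with $|P|\le|T|\le n$.
To avoid trivialities, let $\cC$ be infinite and $n\ge2$.

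\begin{theorem}\label{thm:class}
Assume Hypothesis~\ref{hyp}.
There is a $\gamma>0$ such that, for every class $\cC$,
\[
2^{\tw_\cC(n)^\gamma}-n^{\bigO(1)}\;\le\;\size_\cC(n)\;\le\;n^{\bigO(\tw_\cC(n))}.
\]
Moreover, \cppm
\begin{enumerate}
\item is \NP-hard if and only if $\tw_\cC(n)\ge n^{\Omega(1)}$,
\item has a quasi-polynomial algorithm if and only if $\tw_\cC(n)\le(\log n)^{\bigO(1)}$, and
\item has no polynomial algorithm unless $\tw_\cC(n)=\bigO\big((\log n)^{1/\gamma}\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bound follows from the $n^{\bigO(\tw(P))}$ algorithm~\cite{AR,BKM}.
Lemma~\ref{lem:sat} and Hypothesis~\ref{hyp} give the lower bound with $\gamma=\beta\varepsilon/2$ when $\tw_\cC(n)$ is large.
Otherwise the lower bound is trivial.
The second and third statements follow from the lower bound and the algorithm.

One direction of the first statement is Corollary~\ref{cor:np}.
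For the other, suppose that formulas with $m$ clauses reduce to \cppm\ by circuits of size $m^d$.
Combining these circuits with the algorithm gives
\[
2^{m^\varepsilon}\le m^{\bigO(\tw_\cC(m^d))}
\]
for all large $m$.
Thus $\tw_\cC(m^d)\ge m^{\varepsilon/2}$ for all large $m$.
Since $\tw_\cC$ is non-decreasing, $\tw_\cC(n)\ge n^{\varepsilon/(3d)}$ for all large $n$.
\end{proof}

The input enters our reduction only through the deletion of text points.
This gives an unconditional counterpart of Theorem~\ref{thm:class}.
For a pattern $P$, let $f_{P,n}$ be the monotone Boolean function that accepts an $n\times n$ zero--one matrix if some of its ones, in distinct rows and columns, form $P$.
Let $\mon_\cC(n)$ be the largest monotone circuit complexity of $f_{P,n}$ over all $P\in\cC$ with $|P|\le n$.

\begin{theorem}\label{thm:mon}
There is a $\gamma'>0$ such that, for every class $\cC$ and every $n$ for which $\tw_\cC(n)$ is sufficiently large,
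\[
2^{\tw_\cC(n)^{\gamma'}}\;\le\;\mon_\cC(n)\;\le\;n^{\bigO(\tw_\cC(n))}.
\]
\end{theorem}

\begin{proof}
A placement of the points of $P$ on ones of the matrix is an occurrence as soon as it preserves the order of points that are consecutive in position or in value.
Dynamic programming over a tree decomposition of $G_P$ has $n^{\bigO(\tw(P))}$ states and uses only conjunctions and disjunctions.
This proves the upper bound.

For a suitable clique size, the clique function $g$ on graphs with $m$ vertices needs monotone circuits of size $2^{m^{\Omega(1)}}$~\cite{AB}.
Write $g(x)=\exists y\,\Phi(x,y)$ with a 3-CNF formula $\Phi$ of size $m^{\bigO(1)}$.
For some $m=\tw_\cC(n)^{\Omega(1)}$, Theorem~\ref{thm:main} applies to $\Phi$ and a permutation that attains $\tw_\cC(n)$.
Take the permutation matrix of $T$, pad it with zeros to size $n\times n$, and replace the entry of $t_{x_i}$ by the variable $x_i$.
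The resulting matrix contains $P$ exactly if $g(x')=1$ for some $x'\le x$.
As $g$ is monotone, this means $g(x)=1$.
So $g$ arises from $f_{P,n}$ by substituting constants and variables, and the lower bound follows.
\end{proof}

\section{Research directions}\label{sec:future}

The main remaining question concerns classes of unbounded but polylogarithmic treewidth.
Under Hypothesis~\ref{hyp} they are not \NP-hard, but can any of them be handled in polynomial time?
Each edge of our construction carries one bit.
To make it carry $\log n$ bits one needs many copies of it, and a band with many copies may absorb a whole guard.

Our constant $\delta$ is very small, since the proof applies grid theorems three times.
We do not know whether every $\delta<1$ is possible.
That would show the algorithm of Ahal and Rabinovich to be essentially optimal on every class of polynomial treewidth growth, provided that satisfiability needs circuits of size $2^{m^{1-o(1)}}$.
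It would also be useful to have a uniform reduction for classes whose members of large treewidth can be generated efficiently.

Finally, we obtain $P$ by deleting points of $\pi$, both to expose the guards and to clear the strips.
Is $\pi$ itself always hard to find when its treewidth is large?
A positive answer would extend the classification from classes to arbitrary families of patterns.

\end{document}
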